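\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\SQ}{\operatorname{\textsl{SQ}}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\Th}{\textsl{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gu}{\mathfrak u}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{Modular Products and Centralizers in the Monster}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duncan, Harvey and Rayhaun refined the Borcherds lift to an operation $\SQ$ that turns modules of weight one-half for a finite group into modules of weight zero. They asked for algebraic structure on the weight one-half side, and for a way back from weight zero. We take up both problems for centralizers in the monster. To each of its $141$ Fricke classes we attach a vertex operator algebra of central charge $25$. This yields a true, not merely virtual, module of weight one-half for a central extension of the centralizer. Its components of square discriminant form a Lie algebra, and its twined Borcherds products are the derivatives of the functions of generalized moonshine. If level is allowed in weight one-half, it follows that the twisted moonshine module of every anomalous Fricke class lies in the image of $\SQ$.
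\end{abstract}

\tableofcontents

\section{Introduction}

Many of the groups of penumbral moonshine \cite{DHR21}, which lives in weight one-half, are close to centralizers in the monster group $\MM$. Centralizers in the monster also act in weight zero, on the twisted modules of the moonshine module $V^\natural$. The construction $\SQ$ of \cite{DHR22a} was designed to compare the two settings, and it passes from weight one-half to weight zero.

In this work we go in the opposite direction. Starting from $V^\natural$ and a Fricke element $x\in\MM$ we build modules of weight one-half, and compute their images under $\SQ$. The method is uniform in $x$ and uses no character tables.

\subsection{Products}

The guiding example is Borcherds' formula \cite{Bor95}
\begin{gather}\label{eqn:j}
j(\tau)^{\frac13}=q^{-\frac13}\prod_{k>0}(1-q^k)^{c_0(k^2)},
\end{gather}
whose exponents are coefficients of the form of weight $\frac12$
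\begin{gather}\label{eqn:f0}
f_0=\sum_D c_0(D)q^D=q^{-3}-248q+26752q^4-85995q^5+\cdots.
\end{gather}
The left-hand side of (\ref{eqn:j}) is, after rescaling, the graded dimension of the 3C-twisted module of $V^\natural$, on which the Thompson group $\Th$ acts. Up to a theta series, $2f_0$ is the graded dimension of a virtual module for the same group \cite{HR16,GM16}. This pair is the subject of \cite{DHR22b}.

Two general problems are raised in \cite{DHR22a}. The first (\S~1.3 there) is that no vertex operator algebra (VOA) was available in weight one-half, and hence no analogue of the passage from $V^\natural$ to the monster Lie algebra. The second (\S~5.1 there) is inversion. The operation $\SQ$ sees only square discriminants, so a module of weight zero gives no evident reason for the remaining coefficients in weight one-half to be virtual characters.

\subsection{Structure}

The monster Lie algebra \cite{Bor92} arises from the splitting $26=24+2$ of the critical central charge. A product in a single variable calls for the splitting $26=25+1$. The physical states are then counted by $\eta$ times a character of central charge $25$, and this has weight $\frac12$.

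Our first result, Theorem \ref{thm:main}, puts this into effect. For each Fricke element $x$ we obtain a VOA $U_x$ of central charge $25$, and from it a true module $W_x$ of weight $\frac12$ for a finite central extension $G_x$ of $C_\MM(x)$. The components of $W_x$ that enter $\SQ$ form a Lie algebra. For every $g\in G_x$ the twined Borcherds product of $W_x$ is a constant multiple of
\begin{gather}
\frac{{\rm d}}{{\rm d}\tau}T_{x,g}(\tau),
\end{gather}
where $T_{x,g}$ is the normalized graded trace of $g$ on the $x$-twisted module $V(x)$. The cases $x={\rm 1A},{\rm 2A},{\rm 3A},{\rm 3C},{\rm 4B},{\rm 5A},{\rm 7A}$ give modules for the monster, the baby monster, $\textsl{Fi}_{24}'$, $\Th$, $F_4(2)$, $\textsl{HN}$ and $\textsl{He}$, or for covers of these groups.

\subsection{Anomalies}

Conway and Norton \cite{CN79} attach a symbol $n|h$ to each element of $\MM$. We call the element anomalous if $h>1$. For such $x$ a translation multiplies all the $T_{x,g}$ by one and the same non-trivial root of unity. A difference quotient of $T_{x,g}$ is then proportional to $T_{x,g}$ itself.

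This leads to Theorem \ref{thm:inv}: for every anomalous Fricke element $x$, the $G_x$-module $V(x)$ is the image under $\SQ$ of an explicit virtual module of weight $\frac12$. The McKay--Thompson series of that module carry extra level at $2$ or $3$.

Theorem \ref{thm:dif} gives a variant with no extra level. For a prime $p$ dividing $h$, the difference $W_{x^p}-W_x$ is mapped by $\SQ$ to a module whose traces agree with those of $V(x)^{\otimes(p-1)}$ at all elements of order prime to $n$. For $x={\rm 3C}$ this difference has graded dimension $2f_0$. So the numbers $2c_0(k^2)$, proposed as root multiplicities in \cite{DHR22a}, are differences of the graded dimensions of two Lie algebras with $\Th$-symmetry.

These results fall short of a construction of the optimal modules of penumbral moonshine. We say exactly what is missing in \S~\ref{sec:lim}.

\subsection{Precedents}

Our main input is Carnahan's family of monstrous Lie algebras \cite{Car12a,Car12b,Car17}, which extends work of Borcherds \cite{Bor92} and H\"ohn \cite{Hoh03}, together with Jurisich's freeness theorem \cite{Jur98}. The idea of restricting a product in two variables to a curve goes back to \cite{Bor95}. The effect of such restrictions on the input form is the theta contraction of \cite{Ma19}. The $\mathfrak{sl}_2$ symmetry that accompanies a Fricke element appears in \cite{PPV16}, and the associated parafermions are studied for non-anomalous elements in \cite{HKO26,Vol26}. What we add is the modules of weight one-half and the identification of their images under $\SQ$, for all Fricke classes at once.

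\subsection{Overview}

A guide to notation is given in \S~\ref{sec:not}. In \S~\ref{sec:pre} we fix definitions and state the results that we quote. The three theorems are formulated in \S~\ref{sec:for}. The first is proved in \S\S~\ref{sec:con}--\ref{sec:spe}, the second in \S~\ref{sec:inv}, and the third in \S~\ref{sec:har}. We give examples and discuss limitations in \S~\ref{sec:out}.

\section{Notation}\label{sec:not}

\begin{footnotesize}
\begin{list}{}{\itemsep -1pt \labelwidth 14ex \leftmargin 16ex}
\item[$A,\alpha,\beta$] The group of irreducible $V^x$-modules, and two generators. See \S~\ref{sec:fri}.
\item[$\ex(z)$] We set $\ex(z):=e^{2\pi iz}$ and $q:=\ex(\tau)$.
\item[$E_b$] The subspace of $V(x)$ of weight $1+\frac bN$. See (\ref{eqn:Txg}).
\item[$F^W_g$] A McKay--Thompson series of $W$. See (\ref{eqn:F}).
\item[$G_x$] A finite central extension of $C_\MM(x)$. See (\ref{eqn:Gx}).
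\item[$\Lambda_{-s},\psi^j$] Exterior power series and Adams operations. See \S~\ref{sec:ada}.
\item[$\gm_{a,b}$] A root space of Carnahan's Lie algebra. See Theorem \ref{thm:car}.
\item[$n,h,N,m$] The element $x$ has symbol $n|h$, and $N:=nh$ and $m:=n/h$.
\item[$\pi_r$] The Fock module of charge $r$ and lowest weight $\frac{r^2}{4N}$. See \S~\ref{sec:con}.
\item[$T_w,T_{x,g}$] Graded traces on $V$ and on $V(x)$. See \S~\ref{sec:fri} and (\ref{eqn:Txg}).
\item[$U_x,U^k$] A VOA of central charge $25$, and its irreducible modules. See (\ref{eqn:Uk}).
\item[$V,V(x)$] The moonshine module and its $x$-twisted module. Subscripts denote $L_0$-eigenvalues.
\item[$V^{a,b}$] An irreducible $V^x$-module. See (\ref{eqn:Vab}).
\item[$W(k,D)$] The component of $W$ that is written $W_{k,\frac D{4m}}$ in \cite{DHR22a}.
\end{list}
\end{footnotesize}

\section{Preliminaries}\label{sec:pre}

\subsection{Adams Operations}\label{sec:ada}

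Let $G$ be a finite group and $R(G)$ its representation ring. The Adams operations are determined by $\tr(g|\psi^jX)=\tr(g^j|X)$. For $X\in R(G)$ put
\begin{gather}\label{eqn:Lam}
\Lambda_{-s}(X):=\sum_{j\ge0}(-s)^j\Lambda^j(X)=\exp\Big(-\sum_{j>0}\psi^j(X)\frac{s^j}j\Big).
\end{gather}
This takes sums to products. By induction on degree, each series in $R(G)[[P,Q]]$ with constant term $1$ is uniquely a product of factors $\Lambda_{-P^aQ^b}(X_{a,b})$. If $p$ is prime and $\zeta=\ex(\frac1p)$, then summing the exponents in (\ref{eqn:Lam}) gives
\begin{gather}\label{eqn:norm}
\prod_{j=1}^{p-1}\Lambda_{-\zeta^js}(X)=\Lambda_{-s^p}(\psi^pX)\,\Lambda_{-s}(-X).
\end{gather}

\subsection{Modular Forms}\label{sec:mod}

Write $\varrho_A$ for the Weil representation of a finite quadratic space $(A,Q_A)$. Write $\varrho_m$ for that of $\ZZ/2m\ZZ$ with the form $\frac{k^2}{4m}$, and $|_m$ for the associated action of weight $\frac12$. Suppose that $A$ has even signature and $\ell Q_A=0$. Then for $\gamma\in\Gamma_0(\ell)$ with lower right entry $d$ we have
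\begin{gather}\label{eqn:sch}
\varrho_A(\gamma)e_\delta=\chi_A(\gamma)e_{d\delta}\quad\text{whenever }Q_A(\delta)=0,
\end{gather}
with a scalar $\chi_A(\gamma)$ independent of $\delta$ (see \S~4 of \cite{Sch09}).

Say that $f$ has \emph{weight $\frac12$ with level} if $f/\eta$ is a weakly holomorphic modular function for some congruence subgroup. This property is preserved by linear combinations, and by substitutions $\tau\mapsto s\tau+s'$ with $s,s'$ rational and $s>0$.

A graded $G$-module of index $m$ is a family of elements $W(k,D)\in R(G)$, indexed by $k$ mod $2m$ and $D\equiv k^2$ mod $4m$. We call it \emph{true} if each $W(k,D)$ is an actual representation. Its McKay--Thompson series $F^W_g=(F^W_{g,k})$ are given by
\begin{gather}\label{eqn:F}
F^W_{g,k}(\tau):=\sum_D\tr(g|W(k,D))q^{\frac D{4m}}.
\end{gather}
We call $W$ \emph{modular} if every $F^W_{g,k}$ has weight $\frac12$ with level. We call it \emph{strictly modular} if, in addition,
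\begin{gather}\label{eqn:strict}
F^W_g|_m\gamma=F^W_{g^d}
\end{gather}
for all $g\in G$ and all $\gamma$ in the metaplectic cover of $\Gamma_0(o(g)^2)$, where $d$ is the lower right entry of $\gamma$.

A strictly modular $W$ with rational traces is a rational weakly holomorphic $G$-module of weight $\frac12$ in the sense of \cite{DHR22a}, with $N_g=o(g)^2$. We use (\ref{eqn:strict}) because the characters of generalized moonshine need not be rational. The construction of \S~4.5 of \cite{DHR22a} makes sense for any graded $G$-module, and reads
\begin{gather}\label{eqn:SQ}
\SQ(W)=\prod_{k>0}\Lambda_{-q^k}\big(W(k,k^2)-2W(0,0)\big)\in R(G)[[q]].
\end{gather}
We omit the overall power of $q$ that makes the traces modular, since it is unique if it exists.

\subsection{Orbifolds}\label{sec:orb}

Call a strongly rational VOA \emph{pointed} if all its irreducible modules are simple currents. Call it \emph{positive} if all of them other than the VOA itself have positive lowest weight. Lattice VOAs are pointed and positive. We use the following results.

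\begin{enumerate}
\item[(O1)] The fixed points of a strongly rational VOA under an automorphism of finite order form a strongly rational VOA \cite{CM16}. The characters of the irreducible modules of a strongly rational VOA are weakly holomorphic modular functions for a congruence subgroup \cite{Zhu96,DLN15}.

\item[(O2)] The irreducible modules $Y^\delta$ of a positive pointed VOA $Y$ of central charge $c$ form a finite quadratic space $A$, with $Q_A$ given by the weights mod $\ZZ$. For $v\in Y$ of weight $s$ in Zhu's grading, the functions $\eta^c\tr(o(v)q^{L_0-\frac c{24}}|Y^\delta)$ transform with weight $s+\frac c2$ and type $\varrho_A$. If $I<A$ is isotropic, then $\bigoplus_{\delta\in I}Y^\delta$ is a strongly rational VOA extending $Y$, uniquely up to isomorphism. It is pointed, and its irreducible modules are the sums over the cosets of $I$ in $I^\perp$ \cite{DM04,EMS20,Mol16}.

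\item[(O3)] Let $Y$ be strongly rational and holomorphic, with central charge in $24\ZZ$. Let $x$ be an automorphism of order $n$. Then $Y^x$ is pointed, its irreducible modules form a quadratic space $A$ of order $n^2$, and their trace functions transform under $\varrho_A$. The eigenspaces of $x$ on $Y$ form a cyclic isotropic subgroup $B=B^\perp$, and $A/B\cong\ZZ/n\ZZ$. The coset labelled $i$ consists of the summands of the irreducible $x^i$-twisted module \cite{EMS20,Mol16}.
\end{enumerate}

\begin{lem}\label{lem:lev}
Let $Y$ be as in {\rm(O3)}, with central charge $c$, and let $g$ be an automorphism with $g^\ell=1$. For $v\in Y^g$ of weight $s$ in Zhu's grading put $Z(g,v,\tau):=\tr(g\,o(v)q^{L_0-\frac c{24}}|Y)$. Then $Z(g,v,\cdot)|_s\gamma=Z(g^d,v,\cdot)$ for $\gamma\in\Gamma_0(\ell^2)$ with lower right entry $d$.
\end{lem}

\begin{proof}
Apply (O3) to $g$. We have $\ell A\subset B$, so $\ell^2Q_A=0$ and (\ref{eqn:sch}) applies to the elements of $B$. The vector $\sum_{\delta\in B}e_\delta$ is invariant, because $B$ is isotropic and $B=B^\perp$. Hence $\chi_A(\gamma)=1$. Now $Z(g,v,\cdot)$ is the sum of the trace functions indexed by $B$, weighted by a character of $B$. By (\ref{eqn:sch}) the action of $\gamma$ replaces this character with its $d$-th power.
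\end{proof}

\subsection{Fricke Elements}\label{sec:fri}

Let $V=V^\natural$, and put $T_w:=\tr(wq^{L_0-1}|V)$ for $w\in\MM$. Suppose that $w$ has symbol $n|h$. Then $n$ is its order, $h$ divides $\gcd(n,24)$, and the exponents in $T_w$ are $\equiv-1$ mod $h$. The power $w^d$ has symbol $\frac n{\gcd(n,d)}\big|\frac h{\gcd(h,d)}$. If $p$ is a prime dividing $h$ then
\begin{gather}\label{eqn:har}
T_w(\tau)^p=T_{w^p}(p\tau)+\text{constant}.
\end{gather}
These facts are part of monstrous moonshine \cite{CN79,Bor92}. The identity (\ref{eqn:har}) is the $p$-th replication formula, in which $\sum_jT_w(\frac{\tau+j}p)$ vanishes.

From now on $x$ is an element with symbol $n|h$, and $N:=nh$ and $m:=n/h$. We assume that $x$ is \emph{Fricke}, meaning that $T_x(-\frac1{N\tau})=T_x(\tau)$. The identity element is allowed. The character of $V(x)$ is then $T_x(\frac\tau N)$, so its lowest weight is $1-\frac1N$, with multiplicity one. The VOA $V^x$ is positive, since twisted modules for non-trivial elements of $\MM$ have positive weights \cite{Car12b}.

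Let $A$ be the quadratic space of $V^x$. Let $\alpha\in A$ be the summand of $V(x)$ that contains the lowest weight space, and let $\beta\in B$ satisfy $(\alpha,\beta)=\frac1n$. Then $\alpha$ and $\beta$ generate $A$, and
\begin{gather}\label{eqn:QA}
Q_A(a\alpha+k\beta)=-\frac{a^2}N+\frac{ak}n.
\end{gather}
In particular $N\alpha$ is orthogonal to $A$, so $N\alpha=0$. For integers $a,b$ with $a+b=hk$ put
\begin{gather}\label{eqn:Vab}
V^{a,b}:=V^{a\alpha+k\beta}.
\end{gather}
By (\ref{eqn:QA}) the weights of $V^{a,b}$ lie in $\frac{ab}N+\ZZ$.

A \emph{lift} of $g\in C_\MM(x)$ is a family $\tilde g$ of linear automorphisms of the $V^\delta$, for $\delta\in A$, that equals $g$ on $V^x$ and preserves every intertwining operator among the $V^\delta$. We regard $g$ as part of the data of $\tilde g$.

Lifts exist. Indeed, $g$ fixes the classes $\beta$ and $\alpha$, the latter because it permutes the summands of $V(x)$ and preserves weights. Choose a positive definite even lattice $L$ with discriminant form $(A,-Q_A)$. By the uniqueness in (O2), the automorphism $g\otimes1$ extends to $\bigoplus_\delta V^\delta\otimes V_{L+\delta}$. The extension commutes with $V_L$, so it has the form $\tilde g\otimes1$ for a lift $\tilde g$.

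By Schur's lemma, two lifts of $g$ differ by a character of $A$. So the lifts form a finite central extension of $C_\MM(x)$. Write $\lambda(\tilde g)$ for the scalar by which $\tilde g$ acts on $V(x)_{1-\frac1N}$.

\begin{thm}[Carnahan \cite{Car12a,Car12b,Car17}, using \cite{Jur98}]\label{thm:car}
There is a Lie algebra $\gm=\bigoplus\gm_{a,b}$, graded by the pairs with $a+b\equiv0$ mod $h$, on which the lifts act by graded automorphisms. It has the following properties.
\begin{enumerate}
\item For $(a,b)\ne(0,0)$ we have $\gm_{a,b}\cong V^{a,b}_{1+\frac{ab}N}$, equivariantly for the lifts.
\item If $(a,b)\neq(0,0)$ and $ab\le0$ then $\gm_{a,b}=0$, except that $\gm_{1,-1}$ and $\gm_{-1,1}$ are one-dimensional.
\item Let $e$ span $\gm_{1,-1}$. The subalgebra $\gu:=\bigoplus_{a,b>0}\gm_{a,b}$ is freely generated by the sum of the spaces $(\operatorname{ad}e)^{i-1}\gm_{1,b}$ for $1\le i\le b$, and $(\operatorname{ad}e)^{i-1}$ is injective on $\gm_{1,b}$ in this range.
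\end{enumerate}
\end{thm}

\section{Results}

\subsection{Formulation}\label{sec:for}

Define the finite group
\begin{gather}\label{eqn:Gx}
G_x:=\left\{(\tilde g,\mu)\ \middle|\ \tilde g\text{ a lift},\ \mu\in\CC^\times,\ \mu^2=\lambda(\tilde g),\ \mu^{N^2}=1\right\},
\end{gather}
and let $(\tilde g,\mu)$ act on $V^{a,b}$ as $\mu^{b-a}\tilde g$. We show in Lemma \ref{lem:sl2} that $G_x$ is a central extension of $C_\MM(x)$. For $b\equiv-1$ mod $h$ and $g\in G_x$ put
\begin{gather}\label{eqn:Txg}
E_b:=V^{1,b}_{1+\frac bN}=V(x)_{1+\frac bN},\qquad
T_{x,g}(\tau):=\sum_b\tr(g|E_b)q^{\frac bh}.
\end{gather}
The module $E_{-1}$ is trivial and $E_0=0$. So $T_{x,g}$ is a function of generalized moonshine, rescaled and translated to have leading term $q^{-\frac1h}$. We identify $V(x)$ with the series $\sum_bE_bq^{\frac{b+1}h}\in R(G_x)[[q]]$.

\begin{thm}\label{thm:main}
Let $x\in\MM$ be Fricke.
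\begin{enumerate}
\item There is a strongly rational pointed VOA $U_x$ of central charge $25$, with irreducible modules $U^k$ indexed by $k$ mod $2m$, whose weight one Lie algebra is $\mathfrak{sl}_2$. The group $G_x$ acts on $U_x$, fixing $\mathfrak{sl}_2$, and acts compatibly on each $U^k$.
\item Let $W_x(k,D)$ be the space of vectors of weight $1+\frac D{4m}$ in $U^k$ that are killed by the positive modes of the Cartan current. Then $W_x$ is a true, strictly modular $G_x$-module of index $m$.
\item The sum $\bigoplus_{k>0}W_x(k,k^2)$ is a graded Lie algebra on which $G_x$ acts by automorphisms. For every $g\in G_x$ we have
\begin{gather}\label{eqn:main}
q^{-\frac1h-\frac16}\tr(g|\SQ(W_x))=-\frac h{2\pi i}\,\frac{T_{x,g}'(\tau)}{\eta(\tau)^4}.
\end{gather}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:inv}
Let $x\in\MM$ be Fricke. Let $p=2$, or let $p=3$ and suppose that $3$ divides $h$. Then there is a modular $G_x$-module $W^\flat$ such that
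\begin{gather}
\SQ(W^\flat)=\sum_{b\equiv-1\ ({\rm mod}\ p)}E_b\,q^{\frac{b+1}h}.
\end{gather}
In particular, if $x$ is anomalous then $V(x)$ is the image under $\SQ$ of a modular $G_x$-module.
\end{thm}

Now let $p$ be a prime dividing $h$, and put $y:=x^p$. Then $y$ has symbol $\frac np\big|\frac hp$, and it is Fricke by (\ref{eqn:har}). So $W_y$ also has index $m$. Let $G$ be the group of pairs in $G_x\times G_y$ that lie over the same element of $\MM$. It is a central extension of $C_\MM(x)$.

\begin{thm}\label{thm:dif}
The $G$-module $W^\sharp:=W_y-W_x$ is strictly modular of index $m$. If $g\in G$ has order prime to $n$ then
\begin{gather}\label{eqn:dif}
\tr(g|\SQ(W^\sharp))=\tr\big(g|V(x)^{\otimes(p-1)}\big).
\end{gather}
\end{thm}

\subsection{Construction}\label{sec:con}

Let $K:=\sqrt{2N}\ZZ$, and identify $K^*/K$ with $\ZZ/2N\ZZ$, with the form $\frac{r^2}{4N}$. Normalize the Heisenberg current $H\in V_K$ so that $(H,H)=2N$. Then $V_{K+r}$ is the sum of the Fock modules $\pi_{r'}$ for $r'\equiv r$ mod $2N$. Here $H_0$ acts on $\pi_r$ as $r$, and the character of $\pi_r$ is $q^{\frac{r^2}{4N}}/\eta$.

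The VOA $V^x\otimes V_K$ is positive and pointed, with quadratic space $A\oplus\ZZ/2N\ZZ$ of order $2Nn^2$. By (\ref{eqn:QA}) the element $(\alpha,2)$ is isotropic. It generates a subgroup $I$ of order $N$, because $N\alpha=0$. Therefore
\begin{gather}
|I^\perp/I|=\frac{2Nn^2}{N^2}=2m.
\end{gather}
The element $(\beta,-h)$ pairs with $(\alpha,2)$ to give $\frac1n-\frac hN=0$, so it lies in $I^\perp$. The quadratic form takes the value $\frac{h^2}{4N}=\frac1{4m}$ on it. Its pairing with itself has order $2m$, so it generates $I^\perp/I$.

Define $U_x$ to be the extension of $V^x\otimes V_K$ by $I$. By (O2) it is strongly rational and pointed, of central charge $25$. Its irreducible modules correspond to the cosets $k(\beta,-h)+I$, and are
\begin{gather}\label{eqn:Uk}
U^k=\bigoplus_{a+b=hk}V^{a,b}\otimes\pi_{a-b}.
\end{gather}

The vertex operators of $U_x$ on the $U^k$ are sums of tensor products of intertwining operators for $V^x$ and for $V_K$. So they are preserved by $\tilde g\otimes1$ for each lift $\tilde g$. They are also preserved by $t^{H_0}$ for $t\in\CC^\times$. We let $(\tilde g,\mu)\in G_x$ act as $\mu^{-H_0}(\tilde g\otimes1)$, in agreement with \S~\ref{sec:for}. From (\ref{eqn:Uk}) we obtain an isomorphism of $G_x$-modules
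\begin{gather}\label{eqn:W}
W_x(k,D)\cong\bigoplus_{a+b=hk}V^{a,b}_{1+\frac D{4m}-\frac{(a-b)^2}{4N}}.
\end{gather}
This sum is finite because weights are non-negative. Since
\begin{gather}\label{eqn:shell}
\frac{k^2}{4m}-\frac{(a-b)^2}{4N}=\frac{ab}N,
\end{gather}
it vanishes unless $D\equiv k^2$ mod $4m$. Replacing $k$ with $k+2m$ replaces $(a,b)$ with $(a+n,b+n)$. This changes neither $a-b$ nor $V^{a,b}$, because $n\alpha+2m\beta$ is orthogonal to $A$.

\begin{lem}\label{lem:sl2}
The weight one Lie algebra of $U_x$ is $\mathfrak{sl}_2$, and $G_x$ fixes it pointwise. The group $G_x$ is a central extension of $C_\MM(x)$. The module $W_x(0,0)$ is trivial of dimension $2$, and is carried by the summands $a=\pm1$ of {\rm(\ref{eqn:W})}.
\end{lem}

\begin{proof}
Since $V_1=0$, the weight one space of $U^0$ is the sum of $\CC H$ and the spaces $V^{a,-a}_{1-a^2/N}\cong\gm_{a,-a}$ for $a\neq0$. By Theorem \ref{thm:car} it has a basis $e,H,f$, where $e$ and $f$ have charges $2$ and $-2$. The invariant form is non-degenerate, so we may arrange that $(e,f)=N$. Then $([e,f],H)=2N$, so $[e,f]=H$. These currents thus generate an affine $\mathfrak{sl}_2$ at level $N$. Each element of $G_x$ fixes $e$ and $H$ by construction, and therefore fixes $f$. The vectors $e$ and $f$ span $W_x(0,0)$.

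The relation $f_1e_{-1}^j\mathbf 1=j(N-j+1)e_{-1}^{j-1}\mathbf 1$ shows that $e_{-1}^N\mathbf 1\ne0$. This vector has charge $2N$ and weight $N$, which is the lowest weight of $\pi_{2N}$. So it is the vacuum of $V^x$ tensored with a vector in $\pi_{2N}$, and $\tilde g\otimes1$ fixes it. Hence $\lambda(\tilde g)^N=1$.

If $N$ is even, both square roots of $\lambda(\tilde g)$ satisfy $\mu^{N^2}=1$. If $N$ is odd, exactly one does. So $G_x$ maps onto $C_\MM(x)$. The kernel is central, because the lifts of the identity act as scalars on each $V^\delta$.
\end{proof}

This proves Item 1 of Theorem \ref{thm:main}.

\subsection{Modularity}\label{sec:mty}

\begin{pro}\label{pro:mod}
For $g\in G_x$ and any root of unity $t$, the series
\begin{gather}\label{eqn:Ft}
\sum_D\tr\big(gt^{H_0}|W_x(k,D)\big)q^{\frac D{4m}}
\end{gather}
has weight $\frac12$ with level. Moreover, $W_x$ is strictly modular.
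\end{pro}

\begin{proof}
Put $\sigma:=gt^{H_0}$. By (\ref{eqn:Uk}) the series (\ref{eqn:Ft}) equals $\eta\tr(\sigma q^{L_0-\frac{25}{24}}|U^k)$. The operator $\sigma$ has finite order, and its eigenspaces on $U^k$ are modules for $U_x^\sigma$. So the trace is a finite linear combination of characters of irreducible $U_x^\sigma$-modules. The first claim follows from (O1).

To prove (\ref{eqn:strict}) we embed $U_x$ in a holomorphic VOA. Let $M$ be the orthogonal complement of a primitive vector of norm $2m$ in $E_8^3$. It has rank $23$, and its discriminant form is $\ZZ/2m\ZZ$ with $-\frac{k^2}{4m}$. The quadratic space of $V^x\otimes V_K\otimes V_M$ has order $4mNn^2=(2mN)^2$. The elements $(\alpha,2,0)$ and $(\beta,-h,1)$ generate an isotropic subgroup of order $2mN$. By (O2) the corresponding extension
\begin{gather}
Y=\bigoplus_{k\ {\rm mod}\ 2m}U^k\otimes V_{M+k}
\end{gather}
is holomorphic, of central charge $48$. As in \S~\ref{sec:con} the group $G_x$ acts on $Y$ by automorphisms, and it fixes $V_M$ pointwise.

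For $v\in V_M$ put $\Theta_k(v,\tau):=\eta^{23}\tr(o(v)q^{L_0-\frac{23}{24}}|V_{M+k})$. Write $F_g$ for $F^{W_x}_g$. In the notation of Lemma \ref{lem:lev},
\begin{gather}
Z(g,v,\tau)=\eta(\tau)^{-24}\sum_kF_{g,k}(\tau)\Theta_k(v,\tau).
\end{gather}
If $v$ has weight $s$ in Zhu's grading, then $(\Theta_k)$ has weight $s+\frac{23}2$ and type dual to $\varrho_m$, by (O2). So for $\gamma$ as in (\ref{eqn:strict}), Lemma \ref{lem:lev} gives
\begin{gather}\label{eqn:dep}
\sum_k\big(F_g|_m\gamma-F_{g^d}\big)_k(\tau)\,\Theta_k(v,\tau)=0\quad\text{for all }v\in V_M.
\end{gather}

It remains to show that the functionals $\Theta_k(\cdot,\tau)$ are linearly independent for each fixed $\tau$. Take $v=u_1(-1)\cdots u_j(-1)\mathbf 1$ with $u_i\in M\otimes\CC$. The trace of $o(v)q^{L_0-\frac{23}{24}}$ on the Fock module of momentum $\xi$ is $\eta^{-23}q^{\frac12(\xi,\xi)}$ times a polynomial in $\xi$, whose leading term is $\prod_i(u_i,\xi)$. By induction on degree, a linear relation among the $\Theta_k(\cdot,\tau)$ gives the same relation among all Taylor coefficients at $z=0$ of the functions
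\begin{gather}
z\mapsto\sum_{\xi\in M+k}q^{\frac12(\xi,\xi)}\ex((\xi,z)).
\end{gather}
These are non-zero Fourier series with disjoint supports, so the relation is trivial. Hence (\ref{eqn:dep}) implies (\ref{eqn:strict}).
\end{proof}

This proves Item 2 of Theorem \ref{thm:main}.

\subsection{Specialization}\label{sec:spe}

The factor $\mu^{b-a}$ is a character of the grading, so $G_x$ acts on $\gm$ by automorphisms. It fixes $\gm_{1,-1}$. Thus the free generators of $\gu$ in Theorem \ref{thm:car} consist of one copy of the $G_x$-module $E_b$ in each degree $(i,b+1-i)$ with $1\le i\le b$. The enveloping algebra of $\gu$ is the tensor algebra on these generators. Comparing this with the Poincar\'e--Birkhoff--Witt theorem gives Carnahan's twisted denominator identity, in the form
\begin{gather}\label{eqn:den}
\prod_{a,b>0}\Lambda_{-P^aQ^b}(\gm_{a,b})=1-\sum_{b>0}E_b\sum_{i=1}^bP^iQ^{b+1-i}.
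\end{gather}
The right-hand side is symmetric in $P$ and $Q$. By the uniqueness of product expansions,
\begin{gather}\label{eqn:sym}
\gm_{a,b}\cong\gm_{b,a}\quad\text{as $G_x$-modules, for $a,b>0$.}
\end{gather}

\begin{proof}[Proof of Item 3 of Theorem \ref{thm:main}]
By (\ref{eqn:W}), (\ref{eqn:shell}) and Theorem \ref{thm:car}, for $k>0$ we have
\begin{gather}\label{eqn:sq}
W_x(k,k^2)\cong\bigoplus_{\substack{a+b=hk\\a,b>0}}\gm_{a,b}.
\end{gather}
So $\bigoplus_{k>0}W_x(k,k^2)$ is the Lie algebra $\gu$, graded by $k=\frac{a+b}h$. Setting $P=Q=q^{\frac1h}$ in (\ref{eqn:den}) gives
\begin{gather}\label{eqn:der}
\prod_{k>0}\Lambda_{-q^k}(W_x(k,k^2))=1-\sum_{b>0}bE_bq^{\frac{b+1}h}.
\end{gather}
The trace of $g$ on the right-hand side is $-\frac h{2\pi i}q^{\frac1h}T'_{x,g}$. By Lemma \ref{lem:sl2}, the term $W_x(0,0)$ contributes the factor $\prod_k(1-q^k)^{-4}=q^{\frac16}\eta^{-4}$ to (\ref{eqn:SQ}). This proves (\ref{eqn:main}).
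\end{proof}

\begin{rmk}
Carnahan obtains $\gm$ by string quantization of a vertex algebra of central charge $26$, in which $V^{a,b}$ is paired with a Fock module for a Lorentzian plane. In the coordinates $a-b$ and $a+b$ on that plane, the same vertex algebra pairs $U^k$ with a Fock module for one timelike boson. In this sense $\gm$ results from applying Borcherds' functor to $U_x$, with a lattice of rank one in place of a lattice of rank two.
\end{rmk}

\subsection{Inversion}\label{sec:inv}

Here we prove Theorem \ref{thm:inv}. For $j$ mod $p$ let $X_j(k,D)$ be the sum of the terms of (\ref{eqn:W}) with $a\equiv j$ mod $p$. By the remark after (\ref{eqn:shell}), this $G_x$-module depends on $k$ only mod $2pm$. For $k$ mod $2p^2m$ and $D\equiv k^2$ mod $4p^2m$ define
\begin{gather}\label{eqn:flat}
W^\flat(k,D):=X_0(k,D)-X_1(k,D)+\psi^pX_1\Big(\frac kp,\frac D{p^2}\Big),
\end{gather}
where the last term is omitted unless $p$ divides $k$. This is a graded $G_x$-module of index $p^2m$.

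\begin{lem}
The module $W^\flat$ is modular, and $W^\flat(0,0)=0$.
\end{lem}

\begin{proof}
On the summand $V^{a,b}$ of (\ref{eqn:W}) the operator $H_0$ acts as $2a-hk$. So the projection onto $X_j(k,D)$ is a linear combination of the operators $t^{H_0}$ with $t^{2p}=1$, and its coefficients do not depend on $D$. By Proposition \ref{pro:mod}, the series $\sum_D\tr(g|X_j(k,D))q^{\frac D{4m}}$ therefore has weight $\frac12$ with level.

The last term of (\ref{eqn:flat}) contributes such a series to $F^{W^\flat}_{g,k}$, with $g^p$ and $\frac kp$ in place of $g$ and $k$. Each of the first two terms contributes such a series evaluated at $\frac\tau{p^2}$, with the exponents restricted to one class mod $\ZZ$. This restriction is a linear combination of integer translates. Hence $W^\flat$ is modular.

By Lemma \ref{lem:sl2} we have $X_0(0,0)=0$, and $X_1(0,0)$ is a trivial module. So $W^\flat(0,0)=0$.
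\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Put $\zeta:=\ex(\frac1p)$, and set $P=\zeta q^{\frac1h}$ and $Q=q^{\frac1h}$ in (\ref{eqn:den}).

On the right-hand side, $E_bq^{\frac{b+1}h}$ has coefficient $-\sum_{i=1}^b\zeta^i$. This equals $1$ if $b\equiv-1$ mod $p$, and $0$ if $b\equiv0$ mod $p$. No other residue occurs, because $3$ divides $h$ when $p=3$. So the right-hand side is the series in the statement.

By (\ref{eqn:sq}) the left-hand side is
\begin{gather}\label{eqn:lhs}
\prod_{k>0}\ \prod_{j\ {\rm mod}\ p}\Lambda_{-\zeta^jq^k}\big(X_j(k,k^2)\big).
\end{gather}
If $p=3$ then $b\equiv-a$ mod $3$, so (\ref{eqn:sym}) gives $X_2(k,k^2)\cong X_1(k,k^2)$. Thus for either value of $p$ we may apply (\ref{eqn:norm}) to the factors with $j\ne0$. The product (\ref{eqn:lhs}) becomes
\begin{gather}
\prod_{k>0}\Lambda_{-q^k}\big(X_0(k,k^2)-X_1(k,k^2)\big)\,\Lambda_{-q^{pk}}\big(\psi^pX_1(k,k^2)\big)
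=\prod_{k>0}\Lambda_{-q^k}\big(W^\flat(k,k^2)\big).
\end{gather}
This is $\SQ(W^\flat)$, since $W^\flat(0,0)=0$.

Finally, $h$ divides $24$. So if $h>1$ we may choose $p\in\{2,3\}$ dividing $h$, and then every $b$ satisfies $b\equiv-1$ mod $p$.
\end{proof}

\subsection{Harmonics}\label{sec:har}

To prove Theorem \ref{thm:dif} we transport (\ref{eqn:har}) to the twisted modules.

\begin{lem}\label{lem:har}
If $g\in G$ has order prime to $n$ then $T_{x,g}^p-T_{y,g}$ is constant.
\end{lem}

\begin{proof}
Let $g_0$ be the image of $g$ in $\MM$, and let $(\tilde g,\mu)$ be its image in $G_x$. The order of $\mu$ is prime to $n$ and divides $N^2$, so $\mu=1$. On $V=\bigoplus_{\delta\in B}V^\delta$ the lift $\tilde g$ differs from $g_0$ by a character of $B$, which is to say by a power of $x$. Comparing orders shows that this power is trivial. So $T_{x,g}(\frac\tau n)$ is the graded trace on $V(x)$ of an operator that implements $g_0$. In the same way, $T_{y,g}(\frac{p\tau}n)$ is such a trace on $V(y)$.

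We use the following case of the main theorem of \cite{DLM00}. If $w\in\MM$ and $\gamma\in\SL_2(\ZZ)$ has lower row $(c,d)$, then $T_w(\gamma\tau)$ is a non-zero multiple of the graded trace of $w^d$ on $V(w^c)$.

Put $w:=xg_0$. The orders of $x$ and $g_0$ are coprime, so there is $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ with $w^c=x$ and $w^d=g_0$. Then $n$ divides $d$, and hence so does $p$. The matrix $\gamma':=\left(\begin{smallmatrix}pa&b\\c&d/p\end{smallmatrix}\right)$ lies in $\SL_2(\ZZ)$ and satisfies $\gamma'(\frac\tau p)=p\gamma\tau$.

Since $x$ is a power of $w$, the prime $p$ divides the second entry in the symbol of $w$. So (\ref{eqn:har}) gives
\begin{gather}
T_w(\gamma\tau)^p=T_{w^p}\big(\gamma'(\tfrac\tau p)\big)+\text{constant}.
\end{gather}
The function $T_w(\gamma\tau)$ is a non-zero multiple of $T_{x,g}(\frac\tau n)$. Because $(w^p)^c=y$ and $(w^p)^{d/p}=g_0$, the first term on the right is a non-zero multiple of $T_{y,g}(\frac\tau n)$. Both $T_{x,g}^p$ and $T_{y,g}$ have leading term $q^{-\frac ph}$, so the two multiples agree.
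\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dif}]
Strict modularity is preserved by differences and by pullback along group homomorphisms. So $W^\sharp$ is strictly modular by Theorem \ref{thm:main}. The operation $\SQ$ takes differences to quotients. Applying (\ref{eqn:main}) to $y$ and to $x$, and then Lemma \ref{lem:har}, we find that
\begin{gather}
\tr(g|\SQ(W^\sharp))=q^{\frac{p-1}h}\frac{T'_{y,g}}{p\,T'_{x,g}}=\big(q^{\frac1h}T_{x,g}\big)^{p-1}.
\end{gather}
This is (\ref{eqn:dif}).
\end{proof}

\section{Outlook}\label{sec:out}

\subsection{Examples}

\begin{eg}
Take $x={\rm 3C}$ and $y={\rm 1A}$, so that $m=1$. The group $\Th$ is perfect with trivial Schur multiplier, so it lifts uniquely to $G$. We write graded dimensions as $\sum_D\dim W(D,D)q^D$. For $W_{\rm 1A}$ this is
\begin{gather}
(j(4\tau)-744)\sum_{r\in\ZZ}q^{r^2}=q^{-4}+2q^{-3}+2+196884q^4+393770q^5+\cdots.
\end{gather}
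For $W_{\rm 3C}$, formula (\ref{eqn:W}) gives
\begin{gather}
q^{-4}+2+496q+143380q^4+565760q^5+\cdots.
\end{gather}
There is no term $q^{-3}$, because the twisted modules begin in weight $\frac89$, and $V^{3,0}$ and $V^{0,3}$ are the non-trivial eigenspaces of $x$ on $V$. The coefficient of $q^5$, for instance, arises as
\begin{gather}
2\,(213126+65628+4124+1+1),
\end{gather}
from $|a-b|=1,3,5,7,9$.

The difference of the two series is $2q^{-3}+O(q)$, so it equals $2f_0$. In particular
\begin{gather}
2c_0(k^2)=\dim W_{\rm 1A}(k,k^2)-\dim W_{\rm 3C}(k,k^2)
\end{gather}
for all $k>0$. Both terms on the right are graded dimensions of Lie algebras on which $\Th$ acts.
\end{eg}

\begin{eg}
Take $x={\rm 4B}$ and $y={\rm 2A}$, so that $m=2$. The centralizer of $x$ involves $F_4(2)$, and $V(x)$ has graded dimension $1+52q+834q^2+\cdots$.

By (\ref{eqn:der}), the spaces $W_x(k,k^2)$ have dimensions $52$ and $3828$ for $k=1,2$. The spaces $W_y(k,k^2)$ have dimensions $0$ and $4372$. So the first two exponents given by $W^\sharp$ are $-52$ and $544$. Formula (\ref{eqn:flat}) gives the same numbers, the second as $2160-2\cdot834+52$. As a check,
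\begin{gather}
(1-q)^{-52}(1-q^2)^{544}=1+52q+834q^2+O(q^3).
\end{gather}
\end{eg}

\subsection{Limits}\label{sec:lim}

We close by recording what has not been shown.

First, Theorems \ref{thm:inv} and \ref{thm:dif} each give up something. The module $W^\flat$ has the correct image at every group element, but we have only shown it to be modular. The module $W^\sharp$ is strictly modular, but we have matched its image with a tensor power of $V(x)$ only at elements of order prime to $n$. We do not know for which $x$ a single module has both properties.

Second, the McKay--Thompson series of penumbral moonshine are required to be optimal, which restricts their poles at all cusps. We make no such claim for $W^\flat$ or $W^\sharp$, and we do not identify them with the modules of \cite{HR16,DHR21,DHR22b}. Both are virtual, and the algebraic structure belongs to the true modules $W_x$ from which they are built. In particular, we have not produced a single Lie superalgebra in which the multiplicities $2c_0(k^2)$ occur without cancellation.

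Finally, we have not treated the non-Fricke classes, whose Lie algebras have a different shape. Nor have we addressed the twisted products proposed in \S~1.4 of \cite{DHR22a}. Those products involve the components $W_x(k,D)$ for non-square $D$, which (\ref{eqn:W}) now describes explicitly in terms of the twisted modules of $V^\natural$.

\end{document}
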